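\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAsigma}{\mathsf{MA}(\sigma\text{-}\mathrm{centered})}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title{Isometries, squares and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini showed that, under Martin's Axiom, there is a zero-dimensional,
homogeneous, completely Baire, countable dense homogeneous space whose square is
not countable dense homogeneous. We give a short proof of this theorem that does
not need Martin's Axiom. The example is a Bernstein set, and a counting argument
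about isometries of $2^\omega$ takes the place of forcing.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, spaces are separable and metrizable, and countable sets
may be finite. Undefined notions can be found in \cite{kechris}. A space $X$ is
\emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$
can be mapped onto any other by a homeomorphism of $X$. It is \emph{completely
Baire} if all of its closed subspaces are Baire. A \emph{Cantor set} is a
homeomorphic copy of $2^\omega$, and $X\subseteq 2^\omega$ is a \emph{Bernstein
set} if each Cantor set in $2^\omega$ meets both $X$ and its complement.

Results of Hru\v{s}\'ak and Zamora Avil\'es \cite{hrusakzamora} imply that a
zero-dimensional Borel $\CDH$ space has a $\CDH$ square (see \cite[Corollary
1.4]{medini}). The next result, which is \cite[Theorem 1.5]{medini}, shows that
this can fail for non-Borel spaces.

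\begin{theorem}[Medini]\label{old}
Under $\MAsigma$, there is a zero-dimensional, homogeneous, completely Baire
$\CDH$ space whose square is not $\CDH$.
\end{theorem}

The proof in \cite{medini} builds on the construction of a $\CDH$ Bernstein set
under $\MAsigma$ by Baldwin and Beaudoin \cite[Theorem 3.5]{baldwinbeaudoin},
and it refers to their methods for homogeneity and the completely Baire
property. Hevessy \cite{hevessy} later obtained in $\ZFC$ a zero-dimensional
$\CDH$ space whose square is not $\CDH$. His example is the disjoint sum of
$2^\omega$ and one of the $\CDH$ $\lambda$-sets constructed in \cite{hhvm}, so it
is neither homogeneous nor Baire. We will prove the whole of Theorem \ref{old},
in the following stronger form.

\begin{theorem}\label{main}
In $\ZFC$, there is a Bernstein set $X\subseteq 2^\omega$ such that $X$ is
homogeneous, completely Baire and $\CDH$, while $X^2$ is not $\CDH$.
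\end{theorem}

So the answer to \cite[Question 1.6]{medini} is affirmative for the full
statement of Theorem \ref{old}. We are not aware of an earlier $\ZFC$
construction of a $\CDH$ Bernstein set.

From \cite{baldwinbeaudoin} and \cite{medini} we take the plan of building two
disjoint sets along with a group that preserves them. From \cite{medini} we also
take the idea of comparing, by Lavrentiev's theorem, a dense set of the form
$Q^2$ with one that has injective projections. Two changes make the argument
simpler. First, a new homeomorphism is not required to preserve the sets built so
far, but only to keep their orbits apart. Such a map can be found by counting
(see \S2), which removes the $\sigma$-centered poset and the bookkeeping of
$\kappa$-dense sets. Second, the recursion (see \S3) does not deal with
homeomorphisms of the square at all. A Bernstein-type requirement on $X^2$,
familiar from work of Przymusi\'nski \cite{przymusinski}, excludes all the
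unwanted ones at once (see \S4). The only results that we quote in the proof are
the existence of Cantor sets in uncountable Polish spaces and three classical
theorems stated in \S4.

We do not know whether the requirement on $X^2$ is really needed.

\begin{question}
Is it consistent that some Bernstein set has a $\CDH$ square?
\end{question}

\section{Results on isometries}

We identify subsets of $\omega$ with elements of $2^\omega$, and write $+$ for
addition modulo $2$ (that is, symmetric difference). Let $Q\subseteq 2^\omega$
consist of the finite sets. Give $2^\omega$ the metric defined by
$d(x,y)=2^{-\min(x+y)}$ for $x\neq y$. An \emph{isometry} is a bijection of
$2^\omega$ that preserves $d$. For every $\theta:2^{<\omega}\longrightarrow 2$,
the formula
\begin{equation}\tag{$*$}\label{form}
f(x)(n)=x(n)+\theta(x\re n)
\end{equation}
defines an isometry, because $f$ preserves the first place where two points
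differ, and the equation $f(x)=y$ can be solved for $x$ one digit at a time. If
$\GG$ is a group of isometries, then $\GG[S]$ denotes the union of the
$\GG$-orbits of the points of $S$, and $S$ is \emph{$\GG$-invariant} if
$\GG[S]=S$.

It is known that all countable dense subsets of $2^\omega$ are isometric (see for
example \cite{switzer}). We will need a family of witnesses in which a small
change of the parameter moves different points by different amounts.

\begin{lemma}\label{family}
Let $A$ be a countable dense subset of $2^\omega$. There are isometries $f_t$ for
$t\in 2^\omega$ such that $f_t[A]=Q$ and the following hold whenever $s\neq t$
and $x,y\in 2^\omega\setminus A$.
\begin{itemize}
\item[(a)] $f_s(x)\neq f_t(x)$.
\item[(b)] If $d(x,y)>d(s,t)$, then $d(f_s(x),f_t(x))\neq d(f_s(y),f_t(y))$.
\end{itemize}
\end{lemma}
\begin{proof}
Enumerate $A$ in type $\omega$, and let $a_\sigma$ be the first element of $A$
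that extends $\sigma\in 2^{<\omega}$. Consider the isometry given by
$\varphi(x)(n)=x(n)+a_{x\re n}(n)$. If $x\in A$, then $a_{x\re n}=x$ for all
large $n$, so $\varphi(x)\in Q$. Conversely, if $\varphi(x)(n)=0$ for all $n\geq
m$, then $a_{x\re (n+1)}=a_{x\re n}$ for all $n\geq m$, so $x=a_{x\re m}\in A$.
Thus $\varphi[A]=Q$. By composing with $\varphi$, we may assume that $A=Q$.

Given $x\subseteq\omega$, list its elements as $n_0<n_1<\cdots$, and set
$$
\ell_k(x)=2^{n_0}+2^{n_1}+\cdots+2^{n_{2k}}
$$
(an ordinary sum of integers) for every $k\in\omega$ such that $2k<|x|$. This
number codes the first $2k+1$ elements of $x$, is larger than all of them, and
increases strictly with $k$. Define
$$
f_t(x)=x+\{\ell_k(x):k\in t\text{ and }2k<|x|\}.
$$
Whether $n=\ell_k(x)$ depends only on $k$ and $x\re n$, since the numbers coded
by $n$ are smaller than $n$. So $f_t$ is an isometry of the form \eqref{form}. If
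$x$ is finite, then so is $f_t(x)$. If $x$ is infinite, then so is $f_t(x)$,
because for each $k$ only $\ell_0(x),\ldots,\ell_{k-1}(x)$ can be among
$n_0,\ldots,n_{2k}$, which leaves at least $k+1$ of these numbers in $f_t(x)$.
Hence $f_t[Q]=Q$.

Now let $s\neq t$ and $k=\min(s+t)$. If $x\notin Q$, then
$f_s(x)+f_t(x)=\{\ell_j(x):j\in s+t\}$, so
$d(f_s(x),f_t(x))=2^{-\ell_k(x)}$. This proves (a). It also proves (b), since
$\ell_k(x)=\ell_k(y)$ implies $x\re k=y\re k$, that is, $d(x,y)\leq d(s,t)$.
\end{proof}

The next theorem is our substitute for Martin's Axiom. Its proof follows the
common practice of adjoining a generator to a group by examining all words in it.

\begin{theorem}\label{extension}
Let $\GG$ be a group of isometries, and let $Y,Z\subseteq 2^\omega$ be disjoint
sets such that $Y$ is $\GG$-invariant and $|\GG|,|Y|,|Z|<\cccc$. Let $A$ be a
countable dense subset of $2^\omega$ with $A\cup Q\subseteq Z$. Then there is an
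isometry $f$ such that $f[A]=Q$ and $\langle\GG\cup\{f\}\rangle[Y]\cap
Z=\varnothing$.
\end{theorem}
\begin{proof}
Suppose that none of the maps $f_t$ from Lemma \ref{family} works. A \emph{word}
is a finite sequence $w=(w_1,\ldots,w_n)$ of elements of $\GG\cup\{+1,-1\}$. Set
$w_i^t=w_i$ if $w_i\in\GG$, and $w_i^t=f_t^{\pm 1}$ if $w_i=\pm 1$. For each $t$,
choose a word $w$ and points $x_0,\ldots,x_n$ such that
$$
x_0\in Y,\qquad x_i=w_i^t(x_{i-1})\text{ for }1\leq i\leq n,\qquad x_n\in Z,
$$
with $n$ as small as possible. Then the $x_i$ are distinct, and only $x_n$ lies
in $Z$. The set $I=\{i:w_i=\pm 1\}$ is non-empty, as $\GG[Y]\cap Z=\varnothing$.
Choose $k$ so that the $x_i\re k$ are distinct, and label $t$ by $(w,x_0,x_n,t\re
k)$.

There are fewer than $\cccc$ labels, so some $s\neq t$ receive the same one. Let
$x_0,\ldots,x_n$ be the points chosen for $t$, and note that $d(x_i,x_j)>d(s,t)$
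whenever $i\neq j$. We will replace $t$ by $s$ one letter at a time. Set
$$
z_i=(w_n^s\circ\cdots\circ w_{i+1}^s)(x_i)
$$
for $i<n$, and $z_n=x_n$. Since $s$ and $t$ have the same label, $z_0=z_n$. Since
all the maps are isometries,
$$
\delta_i:=d(z_{i-1},z_i)=d(w_i^s(x_{i-1}),x_i)
$$
for $1\leq i\leq n$. In particular, $\delta_i=0$ for $i\notin I$. For $i\in I$,
let $p_i=x_{i-1}$ if $w_i=+1$, and $p_i=x_i$ if $w_i=-1$. In both cases
$$
\{p_i,f_t(p_i)\}=\{x_{i-1},x_i\}\quad\text{and}\quad
\delta_i=d(f_s(p_i),f_t(p_i)),
$$
where for $w_i=-1$ we use $d(f_s^{-1}(x_{i-1}),x_i)=d(x_{i-1},f_s(x_i))$.

The $p_i$ are distinct, because the pairs $\{x_{i-1},x_i\}$ are. Moreover
$p_i\notin A$, for otherwise $x_{i-1}\in A\cup Q\subseteq Z$. By Lemma
\ref{family}, the numbers $\delta_i$ for $i\in I$ are positive and distinct. If
$2^{-m}$ is the largest of them, then the $m$-th digit changes exactly once along
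the sequence $z_0,\ldots,z_n$. This contradicts $z_0=z_n$.
\end{proof}

\section{The construction}

Write $\pi_0$ and $\pi_1$ for the projections of $2^\omega\times 2^\omega$. A
subset of $2^\omega\times 2^\omega$ is in \emph{general position} if both
projections are injective on it. Let $\{A_\alpha:\alpha<\cccc\}$ list the
countable dense subsets of $2^\omega$, and let $\{K_\alpha:\alpha<\cccc\}$ list
the Cantor sets in general position.

We will define sets $X_\alpha,Y_\alpha\subseteq 2^\omega$ and groups of
isometries $\GG_\alpha$, all increasing with $\alpha<\cccc$, subject to the
following conditions.
\begin{enumerate}
\item\label{small} $X_\alpha$, $Y_\alpha$ and $\GG_\alpha$ have size at most
$\max\{|\alpha|,\omega\}$.
\item\label{apart} $X_\alpha$ and $Y_\alpha$ are disjoint and
$\GG_\alpha$-invariant.
\item\label{cdh} If $A_\alpha\cap Y_\alpha=\varnothing$, then $f[A_\alpha]=Q$ for
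some $f\in\GG_{\alpha+1}$.
\item\label{hit} $K_\alpha$ meets $X_{\alpha+1}^2$, and $\pi_0[K_\alpha]$ meets
$Y_{\alpha+1}$.
\end{enumerate}
Let $X_0=Q$ and $Y_0=\varnothing$, and let $\GG_0$ consist of the translations
$x\mapsto x+q$ for $q\in Q$. At a limit ordinal, each of the three objects is the
union of its predecessors.

Suppose that stage $\alpha$ is complete. If $A_\alpha\cap Y_\alpha=\varnothing$,
apply Theorem \ref{extension} with $\GG=\GG_\alpha$, $Y=Y_\alpha$,
$Z=X_\alpha\cup A_\alpha$ and $A=A_\alpha$ to get $f$, and let
$\GG_{\alpha+1}=\langle\GG_\alpha\cup\{f\}\rangle$. Otherwise, let
$\GG_{\alpha+1}=\GG_\alpha$. Either way, $Y'=\GG_{\alpha+1}[Y_\alpha]$ misses
$X_\alpha$ and has size less than $\cccc$. Since $K_\alpha$ has size $\cccc$ and
is in general position, there is $(x,y)\in K_\alpha$ with $x,y\notin Y'$. The set
$$
X_{\alpha+1}=\GG_{\alpha+1}[X_\alpha\cup\{x,y\}]
$$
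misses $Y'$, because $Y'$ is $\GG_{\alpha+1}$-invariant. Now pick
$z\in\pi_0[K_\alpha]\setminus X_{\alpha+1}$, and let
$$
Y_{\alpha+1}=Y'\cup\GG_{\alpha+1}[\{z\}].
$$
This set misses $X_{\alpha+1}$, because $X_{\alpha+1}$ is
$\GG_{\alpha+1}$-invariant. So all the conditions are maintained.

Finally, let $X=\bigcup_{\alpha<\cccc}X_\alpha$ and
$\GG=\bigcup_{\alpha<\cccc}\GG_\alpha$. By condition \eqref{apart}, the set $X$
is $\GG$-invariant and misses every $Y_\alpha$.

\section{The verification}

We will use the following classical results (see \cite[Corollary
1.9.13]{vanmill}, \cite[Theorem 3.9 and Exercise 3.10]{kechris} and
\cite[Theorem 19.1]{kechris} respectively).

\begin{theorem}[Hurewicz]\label{hurewicz}
A space that contains no closed copy of the rationals is completely Baire.
\end{theorem}

\begin{theorem}[Lavrentiev]\label{lavrentiev}
If $S$ is a subspace of a Polish space $P$, then each homeomorphism of $S$ onto
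itself extends to a homeomorphism of some $\Gd$ subset of $P$ onto itself.
\end{theorem}

\begin{theorem}[Mycielski, Kuratowski]\label{mycielski}
Let $P$ be a non-empty Polish space without isolated points, and let $R$ be a
dense open subset of $P^2$. Then there is a Cantor set $K\subseteq P$ such that
$(u,v)\in R$ for all distinct $u,v\in K$.
\end{theorem}

First, $X$ is a Bernstein set. Indeed, if $K\subseteq 2^\omega$ is a Cantor set,
then $\{(x,x):x\in K\}$ is one of the $K_\alpha$, so $K$ meets both $X$ and its
complement by condition \eqref{hit}. If $F$ were a closed copy of the rationals
in $X$, then its closure $\overline{F}$ in $2^\omega$ would be perfect, and
$\overline{F}\setminus F$ would be an uncountable $\Gd$ set missing $X$. Such a
set contains a Cantor set, so this is impossible. Hence $X$ is completely Baire
by Theorem \ref{hurewicz}.

Next, let $A$ be a countable dense subset of $X$. As $Q\subseteq X$, the set $A$
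is dense in $2^\omega$, so $A=A_\alpha$ for some $\alpha$. Since $A$ misses
$Y_\alpha$, condition \eqref{cdh} gives $f\in\GG$ with $f[A]=Q$, and $f$
restricts to a homeomorphism of $X$. Thus $X$ is $\CDH$. Taking $A=Q\cup\{x\}$
shows that each $x\in X$ is moved into $Q$ by an element of $\GG$. Since $\GG_0$
is transitive on $Q$, it follows that $X$ is homogeneous.

It remains to prove that $X^2$ is not $\CDH$. Non-empty open subsets of $X$ are
infinite, so by picking points one at a time from the members of a countable base
we obtain a countable dense $D\subseteq X^2$ in general position. Suppose that
some homeomorphism of $X^2$ maps $Q^2$ onto $D$. Use Theorem \ref{lavrentiev} to
extend it to a homeomorphism $g:T\longrightarrow T$, where $T$ is a $\Gd$ subset
of $2^\omega\times 2^\omega$. Define
$$
W=\{x\in 2^\omega:\{x\}\times Q\subseteq T\text{ and }g[\{x\}\times Q]\text{ is
in general position}\}.
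$$
The first requirement defines a $\Gd$ set, on which the second amounts to the
countably many open conditions $\pi_i(g(x,q))\neq\pi_i(g(x,r))$, for $i\in 2$ and
distinct $q,r\in Q$. So $W$ is a $\Gd$ set. It is dense because $Q\subseteq W$,
hence it contains a Cantor set. Therefore we can fix $x\in W\setminus X$. Let
$$
P=g[T\cap(\{x\}\times 2^\omega)].
$$
Since $g$ is injective, $g[X^2]=X^2$ and $x\notin X$, we have $P\cap
X^2=\varnothing$.

On the other hand, $P$ is a Polish space without isolated points, and its dense
subset $E=g[\{x\}\times Q]$ is in general position. The open set
$$
R=\{(u,v)\in P^2:\pi_0(u)\neq\pi_0(v)\text{ and }\pi_1(u)\neq\pi_1(v)\}
$$
contains all pairs of distinct points of $E$, so it is dense in $P^2$. By Theorem
\ref{mycielski}, the space $P$ contains some $K_\alpha$. But then $P$ meets $X^2$
by condition \eqref{hit}. This contradiction completes the proof of Theorem
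\ref{main}.

\end{document}
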